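\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\NN}{\mathbb N}
\newcommand{\XX}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bondi mass without decay rates]
{Positivity of the Bondi mass without decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the positivity of the Bondi mass under the dominant energy
condition. At infinity we assume only that the metrics of the Bondi
spheres and the lengths of their mean curvature vectors converge
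uniformly, after rescaling, to their Minkowskian values. No rate of
convergence, no bound on derivatives and no condition on the news is
needed. If the energy is finite, then the momentum exists, and the
energy-momentum is timelike unless the interior is flat.
\end{abstract}

\maketitle

\section{Introduction}

An isolated system which emits gravitational waves loses energy. What
is left at a given retarded time is measured by the Bondi mass
\cite{BBM,S}. The positive mass theorem at null infinity says that this
remainder cannot be negative.

The first arguments were given by Schoen and Yau \cite{SY} and, with
Witten's spinors \cite{W}, by Ludvigsen and Vickers \cite{LV}, Horowitz
and Perry \cite{HP} and others. Ashtekar and Horowitz \cite{AH} excluded
null energy-momentum. Huang, Yau and Zhang \cite{HYZ} treated vacuum
metrics with Bondi's expansion in powers of $1/r$. They assume that, at
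some retarded time, either the asymptotic shear vanishes or a modified
mass aspect is constant. Chru\'sciel, Jezierski and {\L}\k{e}ski
\cite{CJL} proved positivity without such restrictions for conformally
compactifiable data. Asymptotically flat light cones were treated in
\cite{CP,T}.

For asymptotically hyperboloidal initial data, there are now proofs
without spinors \cite{Sa}, also in all dimensions \cite{HKLZ}. There is a
rigidity theorem for null energy-momentum, which in dimension three
needs decay of order greater than $3/2$ \cite{HJZ}. A Penrose inequality
for a class of such data is given in \cite{O}.

All these results prescribe rates of decay for the metric and for some
of its derivatives. Bondi's expansion is not expected to hold in general;
see \cite{BiC}. Yet the definition of the energy needs no rate, since
the Hawking mass of the Bondi spheres is monotone \cite{H}. Our aim is
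to show that positivity and rigidity need no rate either.

Write $r^2h$ for the metric of the Bondi sphere $S_r$ and $4w/r^2$ for
the squared length of its mean curvature vector. Suppose that the
dominant energy condition holds, and that one $S_r$ bounds a compact
spacelike hypersurface, possibly with trapped inner boundary. Our main
result is the following.

\medskip
{\it If $h$ tends to the unit round metric and $w$ tends to $1$,
uniformly as $r\to\infty$, then the Bondi energy $m_0$ exists in
$[0,\infty]$. If it is finite, then the momentum $(m_1,m_2,m_3)$ exists,
and either $m_0>\sqrt{m_1^2+m_2^2+m_3^2}$, or $m_0=0$ and the spacetime
is flat along the spacelike hypersurface.}
\medskip

Under these hypotheses the asymptotic shear, the mass aspect and the
news need not exist, and nothing is assumed about the Gauss curvature of
the spheres. We use Witten's identity in the interior and propagate
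spinors along the null hypersurface as in \cite{LV}. The new ingredient
is a weighted estimate which extracts angular regularity from the
finiteness of the energy alone.

Section 2 contains the hypotheses and the null structure equations.
Section 3 proves the weighted estimate. In Section 4 we show that the
energy-momentum exists and is causal (Theorem \ref{thm-pos}). For this,
$w$ need only lie between two positive constants. In Section 5 we treat
the case of equality (Theorem \ref{thm-rig}). In Section 6 we show that
two-sided bounds on $w$ do not suffice for the strict inequality.

\section{Bondi's null hypersurfaces}

Let $(\mathbb L^{3,1},\tilde g)$ be a smooth, oriented and time-oriented
spacetime. We always assume the dominant energy condition: the Einstein
tensor satisfies $G(X,Y)\ge0$ for future causal $X,Y$. Let $h_0$ be the
unit round metric of $S^2$, with area form $dS$ and connection
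$\nabla^0$. Put $n^0=1$, and let $n^1,n^2,n^3$ be the coordinate
functions of $S^2\subset\mathbb R^3$. An integral with no domain or
measure is taken over $(S^2,dS)$, and $\|\cdot\|_p$ is the corresponding
$L^p$ norm.

We consider a smooth null hypersurface $\NN=[r_0,\infty)\times S^2$,
$r_0>0$, on which $\partial_r$ is future null and $r$ is a luminosity
distance. That is, $S_r=\{r\}\times S^2$ has induced metric $r^2h$,
where $h=h(r)$ has area form $dS$. With $\vec H$ the mean curvature
vector of $S_r$, set
\begin{equation}\label{mass}
w=\frac{r^2}{4}\,\tilde g(\vec H,\vec H),\qquad
m_\nu(r)=\frac{r}{8\pi}\int(1-w)\,n^\nu .
\end{equation}
Thus $m_0(r)$ is the Hawking mass. The {\it Bondi energy-momentum} is
$m_\nu=\lim_{r\to\infty}m_\nu(r)$, when the limits exist. We write
$|m|^2=m_1^2+m_2^2+m_3^2$.

\begin{definition}
A filling of $S_r$ is a compact connected spacelike hypersurface $\XX$,
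with future unit normal $e_0$, with the following properties. The sphere
$S_r$ is a component of $\partial\XX$, and $\partial_r$ projects to an
outward normal there. On each other component, with $\nu$ the unit
normal pointing into $\XX$, one of the null normals $\nu\pm e_0$ has
nonpositive expansion.
\end{definition}

Our hypotheses are the following.
\begin{description}
\item[Condition I] $h\to h_0$ uniformly as $r\to\infty$.
\item[Condition II] For some constant $\Lambda>0$ and all large $r$,
$\Lambda^{-1}\le w\le\Lambda$.
\item[Condition III] $S_{r_0}$ has a filling.
\end{description}

To compare with \cite{HYZ}, let $\NN$ be a level set of $u$ for Bondi's
metric
\[
\frac Vre^{2\beta}du^2-2e^{2\beta}du\,dr
+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu).
\]
Then $w=-e^{-2\beta}(V/r+r\dv U)$, and Condition I says only that
Bondi's functions $\gamma,\delta$ tend to zero. Under Bondi's expansion
$w\to1$, and $r(1-w)/2$ tends to the modified mass aspect $\mathcal M$ of
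\cite{HYZ}. Hence $m_\nu$ is the usual energy-momentum, by
\cite[Lemma 4.1]{HYZ}. A graph $u=u(r)$ with $-1\le u'<0$ is spacelike
for large $r$. So the hypersurface asymptotic to $u=u_0$ which is used in
\cite{HYZ} can be bent, outside any compact set, into a filling of a
Bondi sphere of any retarded time $u\le u_0$.

Put $t=\log r$ and $L=\partial_t$, and denote $\partial_t$ by a dot.
Inner products, $\nabla$, $\Delta$ and the Gauss curvature $K$ refer to
$h$, which is also used to identify vectors and $1$-forms. The divergence
of a vector field depends only on $dS$, and so commutes with
$\partial_t$. Let $\underline L$ be the null normal of $S_r$ with
$\tilde g(L,\underline L)=-2$. For $X$ tangent to $S_r$ define
\begin{gather*}
\sigma=\tfrac12h^{-1}\dot h,\qquad
\eta(X)=-\tfrac12\tilde g(\tilde\nabla_XL,\underline L),\\
\rho=G(L,L),\qquad j(X)=G(L,X),\qquad
\tau=\tfrac12r^2G(L,\underline L).
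\end{gather*}
The endomorphism $\sigma$ is symmetric and trace-free, so
$|\sigma X|^2=\frac12|\sigma|^2|X|^2$. The energy condition gives
\begin{equation}\label{dec}
\rho\ge0,\qquad\tau\ge0,\qquad|j|^2\le2\rho\tau .
\end{equation}
The expansion of $L$ is $2$ and that of $\underline L$ is $-2w/r^2$.
The Raychaudhuri equation, the equation for the $1$-form $\eta$ and the
equation for the transversal expansion (see e.g.\ \cite{GJ}) therefore
read
\begin{align}
\tilde\nabla_LL&=(1+\kappa)L,&\kappa&=\tfrac12(|\sigma|^2+\rho),
\nonumber\\
\dot\eta+2\eta&=d\kappa-\dv\sigma+j,\label{eta}\\
\dot w+w&=K-\dv\eta-\cE,&\cE&=\kappa w+|\eta|^2+\tau.\label{w}
\end{align}
Integrating (\ref{w}) with the Gauss--Bonnet theorem gives Hawking's
monotonicity formula \cite{H}.

\begin{proposition}\label{hawking}
We have $8\pi\,\partial_tm_0(r)=e^t\int\cE$. Under Condition II the
limit $m_0$ exists in $(-\infty,\infty]$, and it is finite if and only if
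$\int^\infty e^t\|\cE\|_1dt<\infty$.
\end{proposition}

For instance, prescribe $h=h_0\exp(r^{-\alpha}C)$ with $C\ne0$ symmetric
and trace-free, and solve (\ref{eta}), (\ref{w}) in vacuum. Then $w\to1$
for every $\alpha>0$, and the energy is finite exactly when
$\alpha>\frac12$. The asymptotic shear exists only when $\alpha\ge1$.

We shall describe connections by vector fields. For a local oriented
$h$-orthonormal frame $e=(e_1,e_2)$ put $\xi[e]=-\sum_A(\dv e_A)e_A$.
Then
\[
\langle\nabla_Xe_1,e_2\rangle=-dS(\xi[e],X),\qquad\dv\xi[e]=K.
\]
Rotating the frame changes $\xi[e]$ by a field which depends only on the
angle and on $dS$. Let $E:(TS^2,h)\to(TS^2,h_0)$ be an oriented bundle
isometry covering the identity, and let $e^0$ be a local oriented
$h_0$-orthonormal frame. Then $\xi_E=\xi[E^{-1}e^0]-\xi[e^0]$ does not
depend on $e^0$. It satisfies $\dv\xi_E=K-1$ and
\begin{equation}\label{structure}
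\dv(E^{-1}X)=\tr(E^{-1}\nabla^0X)-h_0(E\xi_E,X)
\end{equation}
for every vector field $X$, as one checks at a point where
$\nabla^0e^0=0$.

\begin{lemma}\label{transport}
Let $\xi=\xi[e]$ with $\dot e_A=-\sigma e_A$, or let $\xi=\xi_E$ with
$\dot E=E\sigma$. Let $b$ be a function with $\dot b=\kappa$. Then the
vector field $a=\xi+\eta-\nabla b$ satisfies
\begin{equation}\label{a}
\dot a=j-2\eta+2\sigma(\nabla b-\eta).
\end{equation}
\end{lemma}

\begin{proof}
These evolutions preserve orthonormality, and the second case reduces
to the first. After a rotation independent of $t$, we may assume
$\nabla e_A=0$ at the point and time considered. There
$\dot\xi=\sum_A\dv(\sigma e_A)e_A=\dv\sigma$. Now use (\ref{eta}) and
$\partial_th^{-1}=-2\sigma h^{-1}$.
\end{proof}

\section{Asymptotic estimates}

In this section we assume Conditions I and II, and $m_0<\infty$. We work
on $t\ge t_0$ with $t_0$ large. There
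$\kappa+|\sigma|^2+|\eta|^2+|j|+\tau\le C\cE$. Put
\[
J(s)=\int_s^\infty e^{t/2}\|\cE\|_1\,dt=o(e^{-s/2}).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\Big\|\int_s^\infty\kappa\,dt\Big\|_1
+\Big\|\int_s^\infty|\sigma|\,dt\Big\|_2^2
\le Ce^{-s/2}J(s)=o(e^{-s}).
\end{equation}
In particular $\|h-h_0\|_2=o(e^{-t/2})$. We first find spheres on which
there is some control of the connection.

\begin{lemma}\label{start}
There is a sequence $T\to\infty$, and for each $T$ a smooth function $f$
and a smooth oriented isometry $E:(TS^2,h|_{t=T})\to(TS^2,h_0)$, such
that $\xi_E=\nabla f$, $\|E-1\|_2\to0$, and at $t=T$
\[
\int\big(e^{2f}|\nabla f|^2+|\eta|^2+|e^{2f}-1|\big)=o(e^{-T/2}).
\]
\end{lemma}

\begin{proof}
We use the $L^p$ method for the Beltrami equation \cite{AB}. Let $\mu$
be the Beltrami coefficient of $h$ relative to $h_0$, so that
$|\mu|\le C|h-h_0|$ and $|\dot\mu|\le C|\sigma|$. In a conformal
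coordinate $z$ of $h_0$, a complex linear map $(TS^2,h)\to(TS^2,h_0)$ has
the form
\[
\Theta=\zeta\,(dz+\mu\,d\bar z)\otimes\partial_z ,
\]
where $\zeta$ is a globally defined function. These maps form a line
bundle of degree zero, on which the exterior covariant derivative
$d^{\nabla^0}$ is a Cauchy--Riemann operator. A holomorphic line bundle
of degree zero on the sphere is trivial. So $d^{\nabla^0}\Theta=0$ has a
smooth nowhere vanishing solution, unique up to a constant factor.

The equation reads $\partial_{\bar z}\zeta=\nabla^0_z(\mu\zeta)$.
Equivalently $\zeta=\zeta_0+\mathcal B(\mu\zeta)$, where $\zeta_0$ is the
mean of $\zeta$ and $\mathcal B$ is a fixed pseudodifferential operator of
order zero. As $\mathcal B$ is bounded on $L^4$ and $L^{4/3}$,
Condition I makes the norm of $\mathcal B\mu$ on both spaces at most
$\frac12$ for large $t$. Hence $\zeta_0\ne0$. We normalize $\zeta_0=1$,
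and then $\zeta$ is smooth in $t$ as well. From the equation, its
$t$-derivative and H\"older's inequality,
\[
\|\zeta\|_4\le C,\qquad\|\zeta-1\|_{4/3}\le C\|\mu\|_2,\qquad
\|\dot\zeta\|_{4/3}\le C\|\sigma\|_2 .
\]
Write $\Theta^*h_0=e^{2f}h$, so that $e^{2f}=|\zeta|^2(1-|\mu|^2)$. Then
\begin{equation}\label{f}
\|e^{2f}-1\|_1\le C\|\mu\|_2,\qquad
\|\partial_te^{2f}\|_1\le C\|\sigma\|_2 .
\end{equation}
The isometry $E=e^{-f}\Theta$ satisfies
$|E-1|\le C\min(1,|\zeta-1|+|\mu|)$, so $\|E-1\|_2\to0$. The connection
$\Theta^{-1}\nabla^0\Theta$ is torsion-free and preserves $e^{2f}h$. It is
therefore the Levi-Civita connection of this metric, which means that
$\xi_E=\nabla f$. In particular $K=1+\Delta f$.

Multiplying (\ref{w}) by $e^{2f}-1$ and integrating, we get
\begin{multline*}
\int e^{2f}\big(2|\nabla f|^2-2\langle\eta,\nabla f\rangle+\cE\big)\\
=\int\cE-\frac d{dt}\int w(e^{2f}-1)+\int w\,\partial_te^{2f}
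+\int(1-w)(e^{2f}-1).
\end{multline*}
The left side is at least $\int e^{2f}|\nabla f|^2$, since
$\cE\ge|\eta|^2$. By (\ref{f}), the integral of the right side over
$k\le t\le k+1$ is $o(e^{-k/2})$. The same is true of $\|\eta\|_2^2$ and
$\|e^{2f}-1\|_1$. So each interval $[k,k+1]$ contains a suitable $T$.
\end{proof}

From now on $T$ runs through this sequence. On $[t_0,T]\times S^2$ we
solve
\[
\dot E=E\sigma,\qquad\dot b=\kappa,
\]
with $E(T)$ given by Lemma \ref{start} and $b(T)=-\log\cosh f$. We set
\[
\xi=\xi_E,\qquad a=\xi+\eta-\nabla b,\qquad
\Omega=e^{Nb},\qquad N=81 .
\]
These smooth objects depend on $T$. Since $\kappa\ge0$, we have
$0<\Omega\le1$. The weight $\Omega$ suppresses the generators which are
strongly focused. All our error terms will be bounded by
\[
\cR=\Omega\big((1+\kappa)|a|^2+|\nabla b|^2+|\xi|^2\big)
+(1-\Omega)+|E-1|^2+\cE .
\]

\begin{proposition}\label{key}
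There is a constant $C$ such that, for all $s'>s\ge t_0$,
\[
\limsup_{T\to\infty}\int_s^{s'}e^t\|\cR\|_1\,dt
\le C\int_s^\infty e^t\|\cE\|_1\,dt .
\]
Moreover, $\int\Omega|a|^2$ at $t=t_0$ is bounded independently of $T$.
\end{proposition}

\begin{proof}
In this proof $o(1)$ refers to $T\to\infty$. At $t=T$ we have
$\Omega\le\min(1,4e^{2f})$, $|a|\le2|\nabla f|+|\eta|$ and
$1-\Omega\le C|e^{2f}-1|$. Hence
\begin{equation}\label{final}
e^{T/2}\int\big(\Omega|a|^2+1-\Omega\big)\big|_{t=T}=o(1).
\end{equation}
As $\dot\Omega\le N\kappa$ and $|\dot E|\le C|\sigma|$, it follows from
(\ref{tail}) and Fubini's theorem that
\begin{gather}
\|1-\Omega(t)\|_1+\|E(t)-1\|_2^2\le Ce^{-t/2}J(t)+o(1),\label{zero}\\
\int_s^Te^{t/2}\|1-\Omega\|_1\,dt\le CJ(s)+o(1).\label{zero2}
\end{gather}

Let $I_a$, $I_b$ and $I_\kappa$ be the integrals over $[s,T]\times S^2$ of
$e^{t/2}\Omega$ times $|a|^2$, $|\nabla b|^2$ and $\kappa|a|^2$
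respectively. Equation (\ref{w}) can be written as
\[
\dot w+w-1+\cE=\dv(a+\nabla b-2\eta).
\]
Multiplying by $e^{t/2}(1-\Omega)$ and integrating, we obtain
\begin{multline*}
N\int_s^Te^{t/2}\int\Omega\langle\nabla b,a+\nabla b-2\eta\rangle\,dt
=\Big[e^{t/2}\int w(1-\Omega)\Big]_s^T\\
+\int_s^Te^{t/2}\int\Big(N\kappa w\Omega
+\big(\tfrac w2-1+\cE\big)(1-\Omega)\Big)dt .
\end{multline*}
By (\ref{final}) and (\ref{zero2}), the right side is at most
$CJ(s)+o(1)$. The inner product on the left is at least
$\frac12|\nabla b|^2-|a|^2-4|\eta|^2$. Thus
\begin{equation}\label{Ib}
I_b\le2I_a+CJ(s)+o(1).
\end{equation}

Next we use (\ref{a}), with $|\sigma X|\le\sqrt\kappa\,|X|$ and
$|j|\le2\sqrt{\kappa\tau}$. This gives
\begin{align*}
\frac{\partial_t(e^{t/2}\Omega|a|^2)}{e^{t/2}\Omega}
&\ge\big(\tfrac12+N\kappa-2\sqrt\kappa\big)|a|^2-4|a||\eta|\\
&\qquad-4\sqrt\kappa\,|a|\big(\sqrt\tau+|\eta|+|\nabla b|\big)\\
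&\ge\big(\tfrac14+\kappa\big)|a|^2-\tfrac1{16}|\nabla b|^2-33\,\cE .
\end{align*}
The last step uses $N=81$ and the inequalities
\begin{gather*}
2\sqrt\kappa\le\tfrac18+8\kappa,\qquad
4\sqrt\kappa\,|a|(\sqrt\tau+|\eta|)\le8\kappa|a|^2+\cE,\\
4|a||\eta|\le\tfrac18|a|^2+32|\eta|^2,\qquad
4\sqrt\kappa\,|a||\nabla b|\le64\kappa|a|^2+\tfrac1{16}|\nabla b|^2 .
\end{gather*}
We integrate over $[s,T]\times S^2$ and use (\ref{final}) and (\ref{Ib}):
\[
e^{s/2}\int\Omega|a|^2\big|_{t=s}+\tfrac18I_a+I_\kappa\le CJ(s)+o(1).
\]
This proves the last assertion. Together with (\ref{Ib}), (\ref{zero})
and $\xi=a-\eta+\nabla b$, it also gives
\[
\limsup_{T\to\infty}\int_s^{s+1}e^t\|\cR\|_1dt\le Ce^{s/2}J(s).
\]
Finally we sum over unit intervals, using
$\sum_{k\ge0}e^{(s+k)/2}J(s+k)\le C\int_s^\infty e^t\|\cE\|_1dt$.
\end{proof}

\section{Positivity - the spinor method}

A {\it spinor} on $S_r$ will be a section $\phi$ of the Hermitian line
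bundle whose square is $(TS^2,h)$. This bundle has degree one, and
$\phi^2$ is a vector field. Put $\nabla'=\nabla-\frac12\eta$. In an
oriented orthonormal frame let $\cD=\nabla'_1-i\nabla'_2$; this is the
chiral Dirac operator. Define
\[
Q_t(\phi)=\int\big(|\cD\phi|^2-w|\phi|^2\big).
\]
The next two lemmas are classical in substance; see
\cite{W,GHHP,DM} for the first and \cite{LV} for the second. We derive
them in the form we need.

\begin{lemma}\label{witten}
Let $\XX$ be a filling of $S_r$, $r=e^t$. Then $Q_t\ge0$. If
$Q_t(\phi)=0$, there is a two-component spinor field $\Psi$, parallel
along $\XX$, whose components on $S_r$ are $\phi$ and $r^{-1}\cD\phi$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a two-component spinor field along $\XX$, and $k_\Psi$ its
future null vector, with $|\Psi|^2=-\tilde g(k_\Psi,e_0)$. On
$\partial\XX$ let $l$ and $\underline l$ be future null normals, pointing
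out of and into $\XX$, with $\tilde g(l,\underline l)=-2$. Let $\theta$
and $\underline\theta$ be their expansions. The normals split $\Psi$ into
components $\phi$ and $\phi'$, with $|\phi|^2=-\tilde g(k_\Psi,l)$ and
$|\phi'|^2=-\tilde g(k_\Psi,\underline l)$. If $\Psi$ solves the
Dirac--Witten equation on $\XX$, Witten's identity is
\[
\int_{\XX}\big(2|\tilde\nabla\Psi|^2+G(e_0,k_\Psi)\big)
=\int_{\partial\XX}\Big(2\,\mathrm{Re}\langle\cD_\partial\phi,\phi'\rangle
-\tfrac12\theta|\phi'|^2+\tfrac12\underline\theta|\phi|^2\Big).
\]
Here the derivatives on the left are tangent to $\XX$, the measures are
the induced ones, and $\cD_\partial$ is defined like $\cD$ from $l$ and
the induced metric.

We prescribe $\phi$ on $S_r$, where $l=L$. The contribution of $S_r$ is
then $Q_t(\phi)-\|\cD\phi-r\phi'\|_2^2$. On any other component either
$\theta\ge0$, and we impose $\phi=0$, or $\underline\theta\le0$, and we
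impose $\phi'=0$. Such a component gives a nonpositive contribution. So
every solution satisfies
\begin{equation}\label{W}
Q_t(\phi)\ge2\int_{\XX}|\tilde\nabla\Psi|^2+\|\cD\phi-r\phi'\|_2^2 .
\end{equation}
These chirality boundary conditions are elliptic, so the Fredholm
alternative holds \cite{BC}. By (\ref{W}), a solution of the homogeneous
problem is parallel and vanishes on $S_r$, hence is zero. The quaternionic
structure of the spinor bundle of $\XX$ carries the adjoint homogeneous
problem to the same problem. Thus a solution exists for every smooth
$\phi$, and (\ref{W}) proves the lemma.
\end{proof}

Let $y=|\phi|^2$. Where $y>0$, let $e$ be the oriented orthonormal frame
with $e_1=\phi^2/y$, and put
\[
B=\nabla\log y-\eta,\qquad Z=\tfrac12(B-\xi[e]),\qquad
Y=B-(1+\sigma)Z .
\]
We have
$\nabla'_X\phi=\frac12\big(\langle B,X\rangle-i\,dS(\xi[e],X)\big)\phi$.
If vectors are viewed as complex numbers by means of a frame, this
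becomes
\begin{equation}\label{grad}
\cD\phi=\bar Z\phi,\qquad
2\nabla'_X\phi=\big((1+\sigma)X\big)\cD\phi+\bar XY\phi .
\end{equation}
In particular $|\cD\phi|^2=y|Z|^2$. We call a smooth family of spinors
{\it transported} if $\partial_t(\phi^2)=(1+\kappa-\sigma)\phi^2$. This is a
linear ordinary differential equation for $\phi$. It gives
$\dot y=(1+\kappa)y$ and $\dot e_A=-\sigma e_A$.

\begin{lemma}\label{LV}
For a transported spinor,
\[
\frac d{dt}Q_t(\phi)
=\int y\Big(|Y|^2+\tfrac12\rho|Z|^2-j(Z)+\tau\Big)\ge0 .
\]
Hence, under Condition III, $Q_t\ge0$ for all $t\ge\log r_0$.
\end{lemma}

\begin{proof}
Lemma \ref{transport} with $b=\log y-t$ gives
\begin{equation}\label{Zdot}
\dot Z=\eta-\tfrac12j-\sigma B .
\end{equation}
From this, (\ref{w}) and $\xi[e]=B-2Z$, we find
\begin{align*}
\partial_t(y|Z|^2)&=y\big((1+\kappa)|Z|^2+2\langle\sigma Z,Z-B\rangle
+2\eta(Z)-j(Z)\big),\\
-\partial_t(yw)&=y\big(|B|^2-2\langle B,Z\rangle-2\eta(Z)+\tau\big)
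-\dv\big(y(\xi[e]-\eta)\big).
\end{align*}
Their sum is the stated integrand plus a divergence. By (\ref{grad}), all
terms extend smoothly across the zeros of $\phi$, and we use these
extensions. The integrand is nonnegative by (\ref{dec}).
\end{proof}

We return to the setting of Section 3. Fix $p\in S^2$ and put
\[
q=\tfrac12\Big(1-\sum_ip_in^i\Big),\qquad\ell=\nabla^0\log q,\qquad
P(t)=e^t\int(1-w)q .
\]
Thus $P(t)=4\pi\big(m_0(r)-\sum_ip_im_i(r)\big)$. The function $q$ vanishes
only at $p$. We have $\nabla^0dq=(\frac12-q)h_0$ and
$|dq|^2_{h_0}=q(1-q)$, and $\dv\ell=-1$ away from $p$. Since $\det E=1$,
we have $\tr E^{-1}-2=-\det(E^{-1}-1)$. So (\ref{structure}) gives
\begin{equation}\label{KW}
dq(\xi)=\dv\big((1-E^{-1})\nabla^0q\big)+O\big(|E-1|^2+|E-1||\xi|\big).
\end{equation}

Let $\Xi$ be a constant vector field in stereographic coordinates from
$p$, scaled so that $|\Xi|_{h_0}=q$. It is the square of a smooth spinor
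of $h_0$, and the frame $e^0$ with $e_1^0=\Xi/q$ has $\xi[e^0]=-\ell$. As
$S^2$ is simply connected, $E$ lifts to spinors. So for $t_0\le t\le T$
there is a smooth spinor $\phi_{T,t}$ with
\[
\phi_{T,t}^2=e^t\,\Omega\,E^{-1}\Xi .
\]

\begin{lemma}\label{test}
Assume Conditions I and II, and $m_0<\infty$. Then $P(t)$ has a finite
limit $P(\infty)$. There are $T_k>t_k\to\infty$ such that
$Q_{t_k}(\phi_{T_k,t_k})\to P(\infty)$ and, for $T=T_k$,
$\|1-\Omega(t_k)\|_1\to0$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to $O(\|\cR\|_1)$. Multiply (\ref{KW}) by
$\Omega$ and integrate by parts, using $d\Omega=N\Omega\,db$. This gives
$\int\Omega\,dq(\xi)\equiv0$. Since $|h-h_0|\le C|E-1|$, we also have
\[
N\int\Omega\,dq(\nabla b)\equiv\int dq(\nabla^0\Omega)
=\int(1-\Omega)(1-2q)\equiv0 .
\]
Therefore $\lambda(t)=\int\Omega\,dq(a)$ satisfies
$\lambda\equiv\int\Omega\,dq(\eta)$. By (\ref{a}),
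\[
\dot\lambda=\int\Omega\,dq(N\kappa a+\dot a)\equiv-2\lambda .
\]
As $\lambda(t_0)$ is bounded independently of $T$, we get
\[
e^t|\lambda(t)|\le Ce^{-t}
+C\int_{t_0}^te^{t'-t}\,e^{t'}\|\cR(t')\|_1\,dt' .
\]
Integrate over $[s,s']$ and split the inner integral at $t'=s/2$. By
Proposition \ref{key},
\begin{equation}\label{negl}
\lim_{s\to\infty}\ \sup_{s'>s}\ \limsup_{T\to\infty}
\int_s^{s'}e^t\big(|\lambda|+\|\cR\|_1\big)dt=0 .
\end{equation}

Let $P_T=e^t\int\Omega(1-w)q$. By (\ref{w}),
\[
e^{-t}\dot P_T=\int\Omega q\big(N\kappa(1-w)+\cE-\dv(\xi-\eta)\big)
\equiv-\lambda .
\]
By (\ref{zero}), $\limsup_T|P(t)-P_T(t)|\le Ce^{t/2}J(t)$, which tends to
zero. So (\ref{negl}) shows that $P$ satisfies the Cauchy criterion.

For $\phi_{T,t}$ we have $y=e^t\Omega q$ and
$2Z=\nabla\log q+\ell-a'$, where $a'=a-(N-1)\nabla b$. The endomorphism
$\hat h=h_0^{-1}h$ has determinant one, so
$\hat h+\hat h^{-1}=\tr\hat h=2+O(|E-1|^2)$. Hence
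\[
q|Z|^2=\frac{2+\tr\hat h}4\,(1-q)
-\frac12\langle a',\nabla q+\nabla^0q\rangle+\frac q4|a'|^2 .
\]
Using $\int(1-q)=\int q$, we obtain
\[
e^{-t}Q_t(\phi_{T,t})\equiv\int(1-q-wq)-\int\Omega\,dq(a')
\equiv e^{-t}P(t)-\lambda .
\]
By (\ref{negl}), we can choose $T_k>k+1$ and $t_k\in[k,k+1]$ at which
$e^t(|\lambda|+\|\cR\|_1)\to0$. These have the required properties.
\end{proof}

\begin{theorem}\label{thm-pos}
Let $(\mathbb L^{3,1},\tilde g)$ satisfy the dominant energy condition,
and let $\NN$ satisfy Conditions I, II and III. Then $m_0$ exists in
$[0,\infty]$. If it is finite, then $m_1,m_2,m_3$ exist and
\[
m_0\ge\sqrt{m_1^2+m_2^2+m_3^2}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{hawking} we may assume that $m_0$ is finite. By
Lemmas \ref{LV} and \ref{test}, $m_0(r)-\sum_ip_im_i(r)$ has a finite
nonnegative limit for every $p\in S^2$.
\end{proof}

\section{The case of equality}

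In this section we assume Conditions I, II and III, and
$m_0=|m|<\infty$. We choose $p$ with $P(\infty)=0$.

By (\ref{tail}), $\kappa$ and $|\sigma|$ are integrable along almost every
generator. On these generators let $b_\infty=-\int_t^\infty\kappa\,dt'$,
and let $E_\infty$ be the solution of $\dot E=E\sigma$ which tends to $1$ as
$t\to\infty$. By Lemma \ref{start} and (\ref{final}), the fields $E$ and
$\Omega$ of Section 3 converge boundedly and in measure to $E_\infty$ and
$e^{Nb_\infty}$ as $T\to\infty$.

\begin{lemma}\label{limit}
There is a smooth transported spinor $\phi$ with $Q_t(\phi)=0$ for all $t$
and $\phi^2=e^{t+b_\infty}E_\infty^{-1}\Xi$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\phi_k$ be the transported spinor equal to $\phi_{T_k,t_k}$ at
$t=t_k$. For fixed $t\ge t_0$ and large $k$,
\[
\phi_k^2=\Omega(t_k)\exp\Big(t-\int_t^{t_k}\kappa\,dt'\Big)E^{-1}\Xi ,
\]
which converges boundedly and in measure to
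$e^{t+b_\infty}E_\infty^{-1}\Xi$. By Lemmas \ref{LV} and \ref{test},
$0\le Q_t(\phi_k)\le Q_{t_k}(\phi_k)\to0$. As $\cD$ is elliptic, a
subsequence converges weakly in $H^1$ at $t=t_0$, and hence at every $t$.
The limit $\phi$ is transported, and $Q_t(\phi)=0$ by lower
semicontinuity. It minimizes $Q_t$, so it is smooth.
\end{proof}

\begin{proposition}\label{flat}
Every filling of every $S_r$ carries a nonzero parallel spinor. If
$m_0=0$, every such filling has boundary $S_r$ only, and the curvature
tensor of $\tilde g$ vanishes on it.
\end{proposition}

\begin{proof}
The first claim follows from Lemmas \ref{limit} and \ref{witten}. If
$m_0=0$, we may use any $p$. Two different points give spinors whose norms
are not proportional, and hence two independent parallel spinors along
$\XX$. They span every fibre, so they cannot both satisfy the boundary
condition on an inner component. They also show that the curvature
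$\tilde R(X,X')$ vanishes for $X,X'$ tangent to $\XX$. Hence
$G(e_0,e_0)=0$, and $G=0$ on $\XX$ by the energy condition. The remaining
components $\tilde R_{0i0j}$ then vanish too.
\end{proof}

To exclude $m_0=|m|>0$, we study $\phi$ near $p$. The integrand in Lemma
\ref{LV} vanishes. In particular $Z$ minimizes the nonnegative function
$X\mapsto\frac12\rho|X|^2-j(X)+\tau$. With (\ref{Zdot}), we get on
$\{y>0\}$
\begin{equation}\label{eq}
Y=0,\qquad j=\rho Z,\qquad2\tau=\rho|Z|^2,\qquad
\dot Z=\eta-\sigma Z-\kappa Z .
\end{equation}
This set is dense, by Lemma \ref{limit}.

\begin{lemma}\label{pole}
On each $S_r$, the spinor $\phi$ vanishes only at $p$, and this zero is
nondegenerate. At $p$ we have $|h-h_0|=O(e^{-t})$.
\end{lemma}

\begin{proof}
The zero set is a union of generators. It contains the generator $p$,
since $y\le e^tq$. Consider one such generator, and let $z=|\cD\phi|^2$.
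A nonzero parallel spinor has no zeros, so $z>0$ at $r=r_0$ by Lemma
\ref{witten}. By (\ref{eq}), $\dot z=(1-\kappa)z+2y\eta(Z)$ and
$\rho z=2\tau y$ where $y>0$. By continuity, along our generator
$\dot z=(1-\kappa)z$, $z>0$ and $\rho=0$. So the eigenvalues of $\sigma$ are
$\pm\sqrt\kappa$ there.

By (\ref{grad}) and continuity, at the zero we have
\begin{equation}\label{dphi}
2\nabla_X\phi=\big((1+\sigma)X\big)\cD\phi .
\end{equation}
The Hessian of $y$ there is thus $\frac z2|(1+\sigma)X|^2$. Since
$\dot y=(1+\kappa)y$, it follows that, for each fixed $X$,
\[
\partial_t|(1+\sigma)X|^2=2\kappa\,|(1+\sigma)X|^2 .
\]
This quadratic form has determinant $(1-\kappa)^2$ relative to $dS$. So
either $\kappa=1$ for all $t$, or $\kappa\ne1$ and
$\dot\kappa=-2\kappa(1-\kappa)$. In the first case a fixed $X\ne0$ satisfies
$\sigma X=-X$, and $|X|\to0$, contrary to Condition I. If $\kappa>1$, then
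$\kappa$ blows up at a finite $t$. Therefore $\kappa<1$ and
$\kappa=O(e^{-2t})$, which gives $|h-h_0|=O(e^{-t})$.

Now (\ref{dphi}) shows that each zero is nondegenerate and has index
$+1$. The bundle has degree one, so there is only one zero.
\end{proof}

Hence $b_\infty$ and $E_\infty$ agree almost everywhere with fields which
are smooth away from $p$, and $b_\infty$ is bounded. From now on $b$ and
$E$ denote these fields, $\xi=\xi_E$ and $a=\xi+\eta-\nabla b$. Put
\[
\cR'=q^{-1}\big(\kappa+|b|+|E-1|^2\big)+(1+\kappa)|a|^2+|\nabla b|^2
+|\xi|^2+\cE ,
\]
and let $A=\frac12(1-\hat h^{-1})$. Since $y=e^{t+b}q$,
$\xi[e]=\xi-\ell$ and $Y=0$, we have
\begin{equation}\label{Z}
\begin{gathered}
Z=(1-A)\ell-\tfrac12a,\qquad\ell-Z=\xi-\sigma Z,\\
\eta+\sigma Z=(1-2A)\ell+\nabla b-Z .
\end{gathered}
\end{equation}

\begin{lemma}\label{improved}
On $t\ge t_0$ we have $\cR'\le Cq^{-1}e^{-3t/2}+g$ almost everywhere, for
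some nonnegative $g\in L^1(e^tdt\,dS)$.
\end{lemma}

\begin{proof}
Mark the fields of Section 3 with a subscript $T$. By Proposition
\ref{key}, $\Omega_T\nabla b_T$ and $\Omega_T\xi_T$ are locally bounded in
$L^2$. We have $N\Omega_T\nabla b_T=\nabla\Omega_T$ and, by
(\ref{structure}),
\[
h_0(\Omega_TE_T\xi_T,X)=\Omega_T\tr(E_T^{-1}\nabla^0X)
-\dv(\Omega_TE_T^{-1}X)+d\Omega_T(E_T^{-1}X).
\]
So, away from $p$, they converge weakly to $e^{Nb}\nabla b$ and
$e^{Nb}\xi$. Now $\Omega_T^2\le\Omega_T$ and $b$ is bounded. Proposition
\ref{key} and lower semicontinuity therefore show that
$(1+\kappa)|a|^2+|\nabla b|^2+|\xi|^2$ lies in $L^1(e^tdt\,dS)$.

Let $A'=A(1-A)^{-1}$. By (\ref{Z}),
\[
(\sigma+A')(1-A)\ell=\tfrac12(1+\sigma)a+\nabla b-\eta .
\]
If $e^{\pm2d}$, $d\ge0$, are the eigenvalues of $\hat h$, then $A'$ has
eigenvalues $\pm\tanh d$. So $\sigma+A'$ is symmetric and trace-free, and
it stretches all vectors equally. As $|\ell|_{h_0}^2=q^{-1}-1$, we
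conclude that $q^{-1/2}|\sigma+A'|$ lies in $L^2(e^tdt\,dS)$ on
$\{q\le\frac12\}$. For $t_0$ large and almost every $t\geq t_0$,
\[
\dot d\le-\tanh d+|\sigma+A'|\le-\tfrac34d+|\sigma+A'| .
\]
We integrate this and apply Young's convolution inequality on each
generator. It follows that $d$, and hence $|\sigma|$, is at most
$Ce^{-3t/4}+q^{1/2}g_1$ on $\{q\le\frac12\}$, with
$g_1\in L^2(e^tdt\,dS)$. On $\{q\ge\frac12\}$ we use
$|\sigma|^2\le C\cE$. Thus $|\sigma|^2/q$ obeys the stated bound.

By (\ref{Z}) and (\ref{eq}),
$\rho/q\le C\rho(1+|Z|^2+|a|^2)\le C(\cE+\kappa|a|^2)$. So $\kappa/q$ obeys
the bound as well. Finally,
\[
|b|+|E-1|^2\le Ce^{-t/2}\int_t^\infty e^{t'/2}\kappa\,dt',
\]
and Fubini's theorem gives the bound for the remaining terms.
\end{proof}

\begin{theorem}\label{thm-rig}
Under the hypotheses of Theorem \ref{thm-pos}, suppose that $m_0$ is finite
and that $w\to1$ uniformly as $r\to\infty$. Then either
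\[
m_0>\sqrt{m_1^2+m_2^2+m_3^2},
\]
or $m_0=0$. In the second case every filling of every $S_r$ has no inner
boundary, and the curvature tensor of $\tilde g$ vanishes on it.
\end{theorem}

\begin{proof}
We keep the assumption $m_0=|m|$. By Proposition \ref{flat} it suffices
to prove $m_0=0$. We shall evaluate one integral of
\[
F=-w-\dv Z
\]
in two ways.

{\it Step 1: identities away from $p$.} We have
$K=\dv\xi[e]=-\dv(Z-\sigma Z)$. So (\ref{w}) and (\ref{eq}) give
\begin{equation}\label{Fdot}
\partial_t(e^tF)=e^t\big(\cE+\dv(\kappa Z)\big).
\end{equation}
Varying $\phi$ by real factors in $Q_t$ gives $\dv(yZ)=y(|Z|^2-w)$. As
$Y=0$, this says that $F=\langle\eta+\sigma Z,Z\rangle$. Put
$\alpha=h_0(A\ell,\ell)$. We have $|Z-\ell|^2+\kappa|Z|^2\le C\cR'$ and
$\dot A=\sigma\hat h^{-1}$. Thus (\ref{Z}) gives
\begin{align}
F&=q^{-1}dq(\ell-Z)-2\alpha+db(\ell)+O(\cR'),\label{F1}\\
F&=q^{-1}dq(\xi)-\dot\alpha-2\alpha+db(\ell)+O(\cR').\label{F2}
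\end{align}
We shall multiply these by functions $\omega(t,q)$ which vanish near $p$
and satisfy $|\omega|+q|\partial_q\omega|\le C$. An integration by parts
shows that the term $db(\ell)$ then contributes only $O(\cR')$ on the
support of $\omega$.

Let $s$ be large, with $a(s)\in L^2(S^2)$; this holds for almost all $s$.
Let $\epsilon>0$ be small, and put
\[
\mathcal U=\{t\ge s,\ \epsilon\le q\le2\epsilon\}\cup\{e^tq\ge e^s\}.
\]
In polar coordinates about $p$ we have $dS=2\,dq\,d\varphi$. So, by Lemma
\ref{improved},
\begin{equation}\label{U}
\int_{\mathcal U}e^t\cR'\,dt\,dS\le Ce^{-s/2}+\int_s^\infty e^t\|g\|_1dt ,
\end{equation}
which tends to zero as $s\to\infty$, uniformly in $\epsilon$.

Call a smooth function $\psi(q)$ {\it admissible} if it vanishes for
$q\le\epsilon$, is constant for $q\ge2\epsilon$, and satisfies
$|\psi'|\le C_0/\epsilon$. Here $C_0$ is a large fixed constant. We write
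$\approx$ for equality up to an error which tends to zero when first
$\epsilon\to0$ (in the sense of $\limsup$) and then $s\to\infty$. The errors
will be uniform in $\psi$ and in the stated range of $t$.

{\it Step 2: the flux near $p$.} For admissible $\psi$,
\begin{equation}\label{psiF}
\int\psi F=\int\big(d\psi(Z)-\psi w\big)
=\int d\psi(Z-\ell)+\int\psi(1-w).
\end{equation}
Take $t=s$ and let $\epsilon\to0$. Then $\int d\psi(a)\to0$, because
$\|d\psi\|_2\le C$ and the support of $d\psi$ shrinks to $p$. By (\ref{Z}),
\[
\int d\psi(Z)=4\pi\psi(1)\big(1-\tfrac12\tr A(s,p)\big)+o(1).
\]
By Lemma \ref{pole}, $\tr A(s,p)=1-\cosh2d=O(e^{-2s})$. This proves
\begin{equation}\label{flux}
e^t\int\psi F\approx8\pi m_0\,\psi(1)
\end{equation}
for $t=s$. By (\ref{Fdot}) and (\ref{U}), it then holds for all $t\ge s$.

Let $I$ be the interval on which $\frac12\le\epsilon e^{t-s}\le2$. For
$t\in I$,
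\[
\Big|e^t\int(\psi(1)-\psi)(1-w)\Big|\le Ce^s\sup_{S^2}|1-w(t)| .
\]
This tends to zero as $\epsilon\to0$, and it is the only place where we
use $w\to1$. So $e^t\int\psi(1-w)\approx8\pi m_0\psi(1)$ on $I$. By
(\ref{psiF}) and (\ref{flux}),
\begin{equation}\label{flux2}
e^t\int d\psi(Z-\ell)\approx0\qquad(t\in I).
\end{equation}

{\it Step 3: conclusion.} Fix a smooth function $\chi$ which equals $1$ on
$[0,1]$ and $0$ on $[2,\infty)$, and let $\chi_1(x)=-x\chi'(x)$. Take
\[
\psi=1-\chi(q/\epsilon),\qquad\omega=\chi_1(e^{t-s}q)\,\psi,\qquad
\omega_1=\chi_1(e^{t-s}q)\,q\psi' .
\]
Multiply (\ref{Fdot}) by $\chi(e^{t-s}q)\psi$ and integrate over $t\ge s$.
The angular derivative of this factor is $O(q^{-1/2})$ and is supported
in $\mathcal U$. So (\ref{U}) and (\ref{flux}) give
\begin{equation}\label{first}
\int_s^\infty e^t\int\omega F\,dt\approx8\pi m_0 .
\end{equation}

On the other hand, since $E$ is an isometry,
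\[
h_0\big((1-E^{-1})\ell,\ell\big)=\alpha+O\big(|E-1|^2/q\big).
\]
By (\ref{KW}), $\int\omega q^{-1}dq(\xi)$ therefore equals
$\int(\omega-q\partial_q\omega)\alpha$, up to the integral of $O(\cR')$ over
the support of $\omega$. This support lies in $\mathcal U$. We insert this
in (\ref{F2}) and integrate by parts in $t$:
\begin{equation}\label{second}
\int_s^\infty e^t\int\omega F\,dt
\approx\int_s^\infty e^t\int(\dot\omega-q\partial_q\omega)\alpha\,dt
=-\int_Ie^t\int\omega_1\alpha\,dt .
\end{equation}
For each $t\in I$, the function $\omega_1$ is admissible and vanishes at
$q=1$. The function $\int_0^q\omega_1\,dq/q$ is admissible too. Applying
(\ref{flux}) to the first and (\ref{flux2}) to the second, we find
\[
e^t\int\omega_1F\approx0,\qquad
e^t\int\omega_1q^{-1}dq(\ell-Z)\approx0 .
\]
The interval $I$ has length $\log4$. So (\ref{F1}) and (\ref{U}) show that
the right side of (\ref{second}) is $\approx0$. Comparison with
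(\ref{first}) gives $m_0=0$.
\end{proof}

\section{A cone with null energy-momentum}

Hyperboloidal slices which meet a pp-wave violate the usual decay
conditions \cite{HJZ}. We check that light cones in such a wave can still
satisfy Conditions I--III. Thus the hypothesis $w\to1$ in Theorem
\ref{thm-rig} cannot be replaced by any fixed pinching.

\begin{proposition}
For every $\Lambda>1$ there is a spacetime satisfying the dominant energy
condition, with a hypersurface $\NN$ satisfying Conditions I, II and III,
such that $0<m_0=|m|<\infty$.
\end{proposition}

\begin{proof}
Let $\chi\ge0$ be a nonzero smooth function supported in $[1,2]$. Let
$\Phi$ be a smooth radial subharmonic function on $\mathbb R^2$, equal to
$\log|x|$ for $|x|\ge1$. For small $\varepsilon>0$ consider
\[
\tilde g=-2\,dU\,dv+|dx|^2-2\varepsilon\chi(U)\Phi(x)\,dU^2 .
\]
Its Einstein tensor $\varepsilon\chi\Delta\Phi\,dU^2$ satisfies the energy
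condition. We take the future light cone of the origin. One generator
lies in $U=0$. The others solve $d^2x/dU^2=-\varepsilon\chi\nabla\Phi$, which
is a smooth perturbation of the flat equation on the whole sphere of
directions. Label them by their final velocity $c\in\mathbb R^2$, and put
$q=(1+|c|^2)^{-1}$ and $h_0=4q^2|dc|^2$. Then
\[
x=R_2\,c,\qquad R_2=U+\varepsilon q\,f(U,q).
\]
Here $f$ is smooth on $[0,\infty)\times[0,1]$, with bounds uniform in
$\varepsilon$. It is proportional to $U$ for $U\le1$, and independent of $U$
for $U\ge2$.

The radial stretching of $c\mapsto x$ is $R_1=R_2-2q(1-q)\partial_qR_2$. So
$r=\sqrt{R_1R_2}/2q$ is a luminosity distance, smooth also on the generator
$q=0$, and $\hat h$ has eigenvalues $(R_1/R_2)^{\pm1}$. Both $R_1/R_2$ and
$U/2rq$ are
\[
1+O\Big(\frac{\varepsilon q}{1+rq}\Big),
\]
and the error keeps this size under $\partial_t$ and $q\partial_q$. This
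gives Condition I. Condition III holds near the vertex, where the metric
is flat.

The gradient of $U$ is null and parallel. With $y=\dot U$, this gives
\[
wy=y^{-1}|\nabla U|^2-\Delta U,\qquad y\eta=\nabla y-(1+\sigma)\nabla U .
\]
Hence $w=1+O(\varepsilon/(1+rq))$, which gives Condition II. Also
$\cE\le Cq/(1+rq)^2$ outside a compact set, and $\cE$ does not vanish
identically. The Hawking mass is zero near the vertex, so
$0<m_0<\infty$ by Proposition \ref{hawking}.

For fixed $q>0$ we have $U=2rq+U_0+O(1/r)$. Here $U_0=q(1-q)R'-R$, with
$R=\varepsilon qf(2,q)$, is smooth on $S^2$. The formula for $w$ gives
$2rq(1-w)\to\Delta_{h_0}U_0$, and the left side is bounded. By dominated
convergence $P(\infty)=0$. With Theorem \ref{thm-pos}, this means
$m_0=|m|$.
\end{proof}

We do not know how far Condition II can be weakened in Theorem
\ref{thm-pos}.

\end{document}
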